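\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[round,comma]{natbib}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand\R{\mathbf R}
\newcommand\Q{\mathbf Q}
\newcommand\Z{\mathbf Z}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}

\title[An optimal primal Barvinok algorithm]{A primal Barvinok algorithm\\
with decompositions of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a primal algorithm that computes an irrational signed decomposition
of a $d$-dimensional simplicial cone of index $D$ into
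$O_d\bigl((1+\log D/\log 2\ell)^{d-1}\bigr)$ cones of index at most $\ell$.
The exponent $d-1$ replaces one of order $d\log d$ and is best possible.
In fact, for every simplicial cone and every $\ell$, the output is within a
factor depending only on $d$ of the shortest formula of Barvinok's type for
the generating function. We also show that counting lattice points in a
simplex is $\#W[1]$-hard with respect to the dimension, and that under the
Exponential Time Hypothesis its complexity in the input size $L$ is
$L^{\Theta(d)}$.
\end{abstract}

\maketitle

\section{Introduction}

\textsc{Lattice points} in a rational polytope of fixed dimension $d$ can be
counted in polynomial time by the algorithm of \citet{bar}. The degree of the
polynomial is governed by the step that writes a simplicial cone of index $D$
as a signed sum of unimodular cones. This step is a recursion, which replaces
a cone by at most $d$ cones of index at most $D^{(d-1)/d}$. The resulting
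bound on the number of cones is
\begin{equation}\label{eq:old}
  O_d\bigl((1+\log D)^{e(d)}\bigr),\qquad
  e(d)=\frac{\ln d}{\ln\frac d{d-1}}\sim d\ln d .
\end{equation}
For instance, $e(3)\approx2.71$ and $e(10)\approx21.85$.

\citet{koeppe} showed how to run the recursion in the primal space without
lower-dimensional cones, and how to stop it at a prescribed index $\ell$.
His main theorem, which builds on the irrational decompositions of
\citet{bs}, provides a single shift of the apex that removes all lattice
points from the boundaries of all cones of the recursion. \citet{kv} replaced
the shift by half-open cones, and \citet{txz} combined primal and dual steps.
A different recursion, with $(1+\log D)^{O_d(1)}$ terms, was found by
\citet{xz}. To our knowledge, none of these developments has lowered the
exponent in~\eqref{eq:old}. The running time of Barvinok's algorithm is
sometimes quoted as $L^{O(d)}$ for input size $L$, but the analysis of the
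recursion gives an exponent of order $d\log d$. This is also the state of the
art recorded by \citet{gmpz} and \citet{kgm}, who study algorithms that are
polynomial in the subdeterminants themselves.

\bigbreak

The idea of this paper is to choose all rays of the decomposition in advance.
We take one short lattice vector in each member of a family of boxes of equal
volume. The boxes are indexed by the points of a grid in a
$(d-1)$-dimensional simplex, and the cells of the grid give the cones
(Section~\ref{sec:grid}). After an irrational shift, we obtain a
decomposition into
\begin{equation}\label{eq:new}
  O_d\Bigl(\Bigl(1+\frac{\ln D}{\ln2\ell}\Bigr)^{d-1}\Bigr)
\end{equation}
cones of index at most $\ell$. In particular, the lattice points in a simplex
can be counted in time $d^{O(d)}L^{d+O(1)}$ (Section~\ref{sec:algo}).

In Section~\ref{sec:lower} we prove that the decomposition is optimal
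\emph{on every input}. No formula for the generating function of the cone,
with at most $\ell$ monomials in each numerator and at most $d$ binomials in
each denominator, is shorter by more than a factor depending on $d$
(Theorem~\ref{th:instance}). The competing formula may have arbitrary
coefficients and need not come from a cone decomposition. We also show that
the order of magnitude~\eqref{eq:new} is attained for all $D$ and $\ell$
(Theorem~\ref{th:worst}).

This leaves the possibility that some other method counts lattice points in
time $f(d)L^{O(1)}$, as is the case for deciding whether there are any
\citep{kannan}. In Section~\ref{sec:hard} we exclude it under the usual
assumptions, even for knapsack simplices. The counting problem is
$\#W[1]$-hard, and under the Exponential Time Hypothesis the exponent has to
grow linearly with $d$ (Theorem~\ref{th:hard}).

Several of the tools have a history. Short vectors in boxes of varying shape
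go back to the work of Minkowski and Voronoi on continued fractions and
units. \citet{gunnells} reduces modular symbols in $\Q$-rank one by following
a path through Voronoi cells. \citet{ddf} use topological degree to prove
signed cone decompositions for totally real fields. The reversal of rays in
Section~\ref{sec:lower} is that of Lawrence and Varchenko
\citep[see][]{lawrence}. The idea of storing a hard instance in a continued
fraction is due to \citet{np}, who applied it to sentences with alternating
quantifiers.

\section{Generating functions and Barvinok's decomposition}
\label{sec:prelim}

Throughout, $d\ge2$. We write $C_d$ and $c_d$ for positive constants that
depend only on $d$ and may change from one occurrence to the next. The
indicator function of a set $S$ is $[S]$, and $\Z_+$ includes $0$.

Let $K=B\R^d_+$ be a full-dimensional simplicial cone, where the columns
$b_1,\dots,b_d$ of $B$ are primitive integer vectors. Its \emph{index} is
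$D=|\det B|$. Let $A$ be the matrix whose rows $a_1,\dots,a_d$ are the
primitive inner facet normals, numbered so that $AB$ is a positive diagonal
matrix. Then
\[
  K=\{x\in\R^d:Ax\ge0\},\qquad \Delta:=|\det A|\le D^{d-1},
\]
because the rows of $DB^{-1}$ are integer multiples of the $a_i$.

For $v\in\Q^d$, let $\Pi=v+B[0,1)^d$. The formal series
$\sum_{a\in(v+K)\cap\Z^d}z^a$, multiplied by $\prod_j(1-z^{b_j})$, equals
$\sum_{a\in\Pi\cap\Z^d}z^a$. The \emph{rational generating function} of
$v+K$ is accordingly
\begin{equation}\label{eq:cone-gf}
  g_{v+K}(z)=\frac{\sum_{a\in\Pi\cap\Z^d}z^a}{\prod_{j=1}^d(1-z^{b_j})}.
\end{equation}
The numerator has $D$ monomials. They can be listed in polynomial time per
monomial with the help of the Smith normal form of $B$. For a rational
polytope $P$, the theorem of \citet{brion} states that
$g_P(z)=\sum_{a\in P\cap\Z^d}z^a$ is the sum of the rational generating
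functions of the supporting cones at the vertices.

By a \emph{signed decomposition} of $K$ we mean an identity
$[K]=\sum_i\epsilon_i[K_i]$ that holds outside a finite union of hyperplanes,
where $\epsilon_i=\pm1$ and the $K_i$ are full-dimensional rational
simplicial cones. We need Barvinok's recursion only for cones of bounded
index, and only in the following form.

\begin{lemma}[\citealp{bar}]\label{lem:bar}
For fixed $d$, a signed decomposition of $K$ into cones of index $1$ can be
computed in polynomial time. The number of cones is bounded by a function of
$d$ and $D$.
\end{lemma}

The lower bounds will apply to a wider class of expressions. An
\emph{$\ell$-formula} is a finite sum
\begin{equation}\label{eq:formula}
  \sum_{i\in I}\frac{p_i(z)}{\prod_{j=1}^{k_i}(1-z^{b_{ij}})},
  \qquad 0\le k_i\le d,\quad b_{ij}\in\Z^d\setminus\{0\},
\end{equation}
in which each $p_i$ is a Laurent polynomial with complex coefficients and at
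most $\ell$ monomials. We denote by $\opt_\ell(v+K)$ the least number $|I|$
of terms in an $\ell$-formula equal to $g_{v+K}$. Barvinok's algorithm returns
$1$-formulas, and the algorithms of \citet{koeppe} with maximum index $\ell$
return $\ell$-formulas.

\section{Construction of the grid decomposition}
\label{sec:grid}

Fix an integer $\theta\ge2$, and let $N\ge1$ be the integer with
$\theta^{N-1}\le\Delta<\theta^N$. Put
\[
  \Sigma=\{n\in\R^d_+:n_1+\dots+n_d=N\}.
\]

\begin{lemma}[The rays]\label{lem:rays}
For every $n\in\Sigma\cap\Z^d$ there is a primitive vector $w(n)\in\Z^d$
such that
\begin{equation}\label{eq:box}
  |\ip{a_i}{w(n)}|<\theta^{n_i}\qquad\text{for }i=1,\dots,d
\end{equation}
and the first nonzero coordinate of $Aw(n)$ is positive. For any such choice,
$n_i=0$ implies $\ip{a_i}{w(n)}=0$, and $w(Ne_i)=b_i$.
\end{lemma}

\begin{proof}
The inequalities~\eqref{eq:box} define a symmetric convex set of volume
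$2^d\theta^N/\Delta>2^d$. By Minkowski's theorem it contains a nonzero
integer vector. Divide this vector by the greatest common divisor of its
entries, and change its sign if necessary. If $n_i=0$, the integer
$\ip{a_i}{w(n)}$ has absolute value less than $1$, so it is zero. In
particular $Aw(Ne_i)$ is a positive multiple of $e_i$, whence $w(Ne_i)=b_i$.
\end{proof}

We triangulate $\Sigma$ by the edgewise subdivision \citep[see][]{eg}. In the
coordinates $y_i=n_1+\dots+n_i$, the simplex is given by
$0\le y_1\le\dots\le y_{d-1}\le N$. The hyperplanes on which some $y_i$ or
some $y_i-y_j$ is an integer cut it into $N^{d-1}$ simplices with integer
vertices and volume $1/(d-1)!$. We call them \emph{cells}. On a cell, each
coordinate $n_i$ varies by at most $1$.

Order the vertices $n^1,\dots,n^d$ of a cell $\sigma$ so that
$\det(n^1,\dots,n^d)>0$, and define
\begin{equation}\label{eq:cell}
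  W_\sigma=\bigl(w(n^1),\dots,w(n^d)\bigr),\qquad
  K_\sigma=W_\sigma\R^d_+,\qquad
  \epsilon_\sigma=\sign\det(AW_\sigma).
\end{equation}
The cell is \emph{active} if $\epsilon_\sigma\neq0$.

\begin{lemma}[The indices]\label{lem:index}
For every active cell, $K_\sigma$ has index less than $(\theta\sqrt d)^d$.
\end{lemma}

\begin{proof}
Let $m_i$ be the maximum of $n_i$ on $\sigma$. At a vertex with $n_1=m_1$ we
have $n_i\ge m_i-1$ for the other $i$, so $\sum_im_i\le N+d-1$. The entries
in row $i$ of $AW_\sigma$ are less than $\theta^{m_i}$ in absolute value.
Hadamard's inequality gives
\[
  \Delta\,|\det W_\sigma|<d^{d/2}\theta^{N+d-1}\le d^{d/2}\theta^d\Delta.
  \qedhere
\]
\end{proof}

\begin{lemma}[The decomposition]\label{lem:degree}
The identity $[K]=\sum_{\sigma\text{ active}}\epsilon_\sigma[K_\sigma]$ holds
outside a finite union of hyperplanes.
\end{lemma}

\begin{proof}
For small $\rho>0$, the vector $\eta=\sum_i\rho^ia_i$ satisfies
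$\ip\eta{w(n)}>0$ for all grid points $n$. Let $E=\{x:\ip\eta x=1\}$, and let
$f\colon\Sigma\to E$ be the continuous map that is affine on each cell and
sends each grid point $n$ to $w(n)/\ip\eta{w(n)}$. Let $f_0$ be the affine map
that agrees with $f$ at $Ne_1,\dots,Ne_d$. By Lemma~\ref{lem:rays}, $f_0$ is a
bijection from $\Sigma$ onto $K\cap E$. By the same lemma, both $f$ and $f_0$
map the facet $n_i=0$ into the hyperplane $a_i^\perp$. Hence the linear
homotopy between them maps $\partial\Sigma$ into $\bigcup_ia_i^\perp$.

Call an affine basis $n^1,\dots,n^d$ of the hyperplane of $\Sigma$ positive
if $\det(n^1,\dots,n^d)>0$, and an affine basis $x^1,\dots,x^d$ of $E$
positive if $\det(Ax^1,\dots,Ax^d)>0$. Then $f_0$ preserves the orientation,
and the restriction of $f$ to an active cell $\sigma$ has orientation sign
$\epsilon_\sigma$.

Let $x\in E$ lie in no proper linear subspace spanned by vectors $w(n)$.
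This excludes the hyperplanes $a_i^\perp$, the images of inactive cells, and
the images of the boundaries of cells. By homotopy invariance of the Brouwer
degree,
\[
  [K](x)=\deg(f_0,x)=\deg(f,x)
  =\sum_{\sigma\text{ active}}\epsilon_\sigma[K_\sigma](x).
\]
The identity extends to positive multiples of $x$. On the half-space
$\ip\eta x<0$ both sides vanish.
\end{proof}

For example, let $b_1=(1,0)$, $b_2=(1,5)$ and $\theta=2$. Then $a_1=(5,-1)$,
$a_2=(0,1)$ and $N=3$. The four grid points carry the vectors $(1,0)$,
$(0,-1)$, $(0,-1)$, $(1,5)$. The middle cell is inactive, and the
decomposition is $[\cone\{(0,-1),b_2\}]-[\cone\{b_1,(0,-1)\}]$.

It remains to take care of the boundaries. We use the uniform shift of
\citet{koeppe}. Its construction is short here, because the cones are known
before the shift is chosen.

\begin{lemma}[The shift]\label{lem:shift}
Let $[K]=\sum_i\epsilon_i[K_i]$ be a signed decomposition, and let $q$ be a
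positive integer with $qv\in\Z^d$. Let $R$ be an integer with
$R>|\ip c{b_j}|$ for all $j$ and all primitive facet normals $c$ of $K$ and
of the $K_i$. Put
\[
  y=\sum_{j=1}^dR^{j-1}b_j,\qquad \tilde v=v-\frac{y}{qR^d}.
\]
Then $\tilde v+K$ and $v+K$ contain the same lattice points, no lattice point
lies on a proper face of $\tilde v+K$ or of any $\tilde v+K_i$, and
\begin{equation}\label{eq:irr}
  g_{v+K}=\sum_i\epsilon_i\,g_{\tilde v+K_i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be one of the normals. The first nonzero number among the
$\ip c{b_j}$ is not divisible by $R$, so $0<|\ip cy|<R^d$. For $x\in\Z^d$ we
have
\[
  q\ip c{x-\tilde v}=q\ip c{x-v}+R^{-d}\ip cy .
\]
The first summand is an integer, so the sum is not zero. Thus no facet
hyperplane of a shifted cone contains a lattice point. For $c=a_i$ the second
summand lies in $(0,1)$, so the sum is positive exactly when
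$\ip{a_i}{x-v}\ge0$. This proves the first two assertions.

Both sides of the signed decomposition are locally constant off the facet
hyperplanes, so they agree everywhere off these hyperplanes. In particular
they agree at $x-\tilde v$ for all $x\in\Z^d$. This is an identity of formal
series. Multiplying it by all the denominators in~\eqref{eq:irr} gives an
identity of Laurent polynomials that is equivalent to~\eqref{eq:irr}.
\end{proof}

We call a signed decomposition, together with a point $\tilde v\in\Q^d$
having these three properties, an \emph{irrational decomposition} of $v+K$.
The four lemmas give the following theorem.

\begin{theorem}\label{th:grid}
For every integer $\theta\ge2$, the cone $v+K$ has an irrational
decomposition into at most $(1+\lfloor\log_\theta\Delta\rfloor)^{d-1}$ cones,
each of index less than $(\theta\sqrt d)^d$. \qed
\end{theorem}

\section{The algorithm}
\label{sec:algo}

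\begin{algorithm}[Primal grid decomposition]\label{algo}
\mbox{}\par\smallskip
\noindent\emph{Input:} A full-dimensional rational simplicial cone $v+K$; an
integer $\ell\ge1$.

\noindent\emph{Output:} An irrational decomposition of $v+K$ into cones of
index at most $\ell$.
\begin{enumerate}[\ 1.]
\item Set $\theta=\max\{2,\lfloor\ell^{1/d}/\sqrt d\rfloor\}$. Compute $A$,
  $\Delta$ and $N$.
\item For every $n\in\Sigma\cap\Z^d$, compute a vector $w(n)$ as in
  Lemma~\ref{lem:rays}.
\item List the cones $K_\sigma$ and signs $\epsilon_\sigma$ of the active
  cells.
\item Decompose every listed cone of index greater than $\ell$ by
  Lemma~\ref{lem:bar}.
\item Compute $\tilde v$ for the resulting decomposition by
  Lemma~\ref{lem:shift}.
\end{enumerate}
\end{algorithm}

By~\eqref{eq:cone-gf} and~\eqref{eq:irr}, the output yields an
$\ell$-formula for $g_{v+K}$ with one term per cone.

\begin{theorem}\label{th:algo}
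Algorithm~\ref{algo} is correct and, for fixed $d$, runs in polynomial time.
It returns at most $C_d$ cones per active cell, and at most
$C_d(1+\ln D/\ln2\ell)^{d-1}$ cones in total.
\end{theorem}

\begin{proof}
Correctness follows from Lemmas~\ref{lem:degree} and~\ref{lem:shift}. If
$\ell\ge(2\sqrt d)^d$, then $(\theta\sqrt d)^d\le\ell$, and step~4 does nothing
by Lemma~\ref{lem:index}. Otherwise $\theta=2$, all listed cones have index
less than $(2\sqrt d)^d$, and step~4 replaces each by at most $C_d$ cones. In
both cases $\ell<((\theta+1)\sqrt d)^d$, so
\begin{equation}\label{eq:theta}
  \ln2\ell\le C_d\ln\theta .
\end{equation}
Since there are $N^{d-1}$ cells and $N\le1+(d-1)\ln D/\ln\theta$, the bound on
the total follows.

To find $w(n)$, solve for $j=1,\dots,d$ the integer feasibility problem
\[
  \ip{a_j}w\ge1,\qquad |\ip{a_i}w|\le\theta^{n_i}-1\quad(i=1,\dots,d),
\]
and normalize any solution. We have $\theta^{n_i}\le\theta\Delta$, so the
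algorithm of \citet{kannan} does this in time $d^{O(d)}$ times a polynomial
of absolute degree in the input size. Steps~1, 3 and~5 consist of integer
arithmetic and linear algebra on numbers of polynomial size.
\end{proof}

For counting, step~4 can be avoided altogether.

\begin{theorem}\label{th:count}
Let $P\subset\R^d$ be a full-dimensional simple polytope with $\nu$ vertices,
given by integer inequalities of encoding length $L$. Suppose that the
$d\times d$ minors of the coefficient matrix are at most $\Delta_P$ in
absolute value. Then a formula for $g_P$ and the number $|P\cap\Z^d|$ can be
computed with
\[
  \nu\cdot d^{O(d)}\,(1+\log_2\Delta_P)^{d-1}\,L^{O(1)}
\]
bit operations, where the implied constants are absolute. For a simplex this
is at most $d^{O(d)}L^{d+O(1)}$.
\end{theorem}

\begin{proof}
Remove redundant inequalities and enumerate the vertices in time
$\nu L^{O(1)}$ \citep{af}. Each supporting cone is simplicial, with
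$\Delta\le\Delta_P$. Apply Algorithm~\ref{algo} to it with $\theta=2$ and
without step~4. All rays, normals and shifted apexes have encoding length
$L^{O(1)}$. Write down~\eqref{eq:cone-gf} for each resulting cone; the
numerator has fewer than $(2\sqrt d)^d$ monomials. Brion's theorem now gives
$g_P$ as a sum of $m\le\nu(2\sqrt d)^d(1+\log_2\Delta_P)^{d-1}$ terms
$\pm z^a/\prod_j(1-z^{w_j})$.

To evaluate at $z=(1,\dots,1)$, we use the exponential substitution
\citep[see][]{bp}. Let the integer $S$ exceed the absolute values of the
entries of all rays, and put $\lambda=(1,S,\dots,S^{d-1})$. No ray is
orthogonal to $\lambda$. Then $|P\cap\Z^d|$ is the sum of the constant terms
at $\tau=0$ of the $m$ functions
$\pm e^{\tau\ip\lambda a}/\prod_j(1-e^{\tau\ip\lambda{w_j}})$. Each constant
term is computed in time $L^{O(1)}$ from power series truncated after degree
$d$. To keep the numbers short, we round each of them to the nearest multiple
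of $1/(4m)$, add, and round the sum to the nearest integer.
\end{proof}

An arbitrary nonempty polytope with integer data can be made simple and
full-dimensional, without changing its lattice points, by the usual
perturbation that relaxes the $i$-th inequality by $\rho^i$ for a small
$\rho>0$. The theorem then applies, with $\nu$ the number of vertices after
the perturbation.

\section{Optimality of the decomposition}
\label{sec:lower}

We compare both the number of active cells and $\opt_\ell(v+K)$ with the
volume of one set. Let
\[
  H=\{t\in\R^d:t_1+\dots+t_d=\ln\Delta\},\qquad
  G_t=\diag(e^{-t_1},\dots,e^{-t_d})\,A .
\]
We give $H$ the measure $dt_1\cdots dt_{d-1}$. For $r\ge1$, define the closed
set
\[
  H_r=\bigl\{t\in H:\|G_t^{-\top}u\|_\infty\ge e^{-r}
  \text{ for all }u\in\Z^d\setminus\{0\}\bigr\}.
\]
Thus $t\in H_r$ means that the lattice dual to $G_t\Z^d$ has no very short
vector.

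\begin{lemma}[Active cells]\label{lem:active}
Let $r=\ln(d\theta^2)$. The number of active cells is at most
$(d-1)!\,\vol(H_r)/(\ln\theta)^{d-1}$.
\end{lemma}

\begin{proof}
Map $\Sigma$ injectively into $H$ by $t_i=n_i\ln\theta-\gamma$, where
$\gamma=(N\ln\theta-\ln\Delta)/d\le\ln\theta$. The image of a cell has volume
$(\ln\theta)^{d-1}/(d-1)!$. It suffices to show that the image $t$ of any
point $n$ of an active cell lies in $H_r$.

For each vertex $n'$ of the cell, \eqref{eq:box} gives
$\|G_tw(n')\|_\infty\le e^\gamma\max_i\theta^{n_i'-n_i}\le\theta^2$. The
vectors $w(n')$ span $\R^d$. So for $u\in\Z^d\setminus\{0\}$ there is a vertex
$n'$ with
\[
  1\le|\ip u{w(n')}|=|\ip{G_t^{-\top}u}{G_tw(n')}|
  \le d\theta^2\,\|G_t^{-\top}u\|_\infty .\qedhere
\]
\end{proof}

Let $W$ be a nonsingular integer matrix with columns $w_1,\dots,w_d$, and let
$w_1^*,\dots,w_d^*$ be the rows of $W^{-1}$. We say that $W$ \emph{covers} a
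pair $(\xi,x)\in\R^d\times\R^d$ if
\[
  \ip\xi{w_j}\,\ip{w_j^*}x>0\qquad\text{for }j=1,\dots,d.
\]
Equivalently, $x$ lies in the interior of the cone generated by the vectors
$\sign(\ip\xi{w_j})\,w_j$.

Given an $\ell$-formula~\eqref{eq:formula}, let $I_0$ be the set of those
$i\in I$ for which $k_i=d$ and $W_i=(b_{i1},\dots,b_{id})$ is nonsingular. For
$i\in I_0$, put $\delta_i=|\det W_i|$.

\begin{lemma}[Almost every pair is covered]\label{lem:cover}
Suppose that~\eqref{eq:formula} equals $g_{v+K}$. For almost all pairs
$(\xi,x)$ such that $x$ is in the interior of $K$ and $\ip\xi{b_j}>0$ for all
$j$, we have
\begin{equation}\label{eq:cover}
  \sum_{i\in I_0:\ W_i\text{ covers }(\xi,x)}\min\{1,\ell/\delta_i\}\ \ge\ 1 .
\end{equation}
\end{lemma}

\begin{proof}
Assume that $\xi$ is orthogonal to none of the $b_{ij}$, and that $x$ lies in
no proper subspace spanned by some of them. Consider the formal series in $z$
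that have, for every $T\in\R$, only finitely many monomials $z^a$ with
$\ip\xi a\le T$. They form a ring, which contains the Laurent polynomials and
the series of $v+K$. In this ring $1-z^b$ has the inverse
$\sum_{m\ge0}z^{mb}$ if $\ip\xi b>0$, and the inverse $-\sum_{m\ge1}z^{-mb}$ if
$\ip\xi b<0$. Clearing denominators and dividing again in the ring, we see
that the series of $v+K$ is the sum of the expansions of the terms
of~\eqref{eq:formula}.

Let $E_i$ be the set of exponents of $p_i$, and let
$b_{ij}'=\sign(\ip\xi{b_{ij}})\,b_{ij}$. Every monomial of the series of $v+K$
has to occur in some expansion. Therefore
\begin{equation}\label{eq:support}
  (v+K)\cap\Z^d\ \subseteq\ \bigcup_{i\in I}\Bigl(E_i+\sum_j\Z_+b_{ij}'\Bigr).
\end{equation}
By the choice of $x$, the closed cone $C_i=\cone\{b_{i1}',\dots,b_{ik_i}'\}$
contains $x$ only if $i\in I_0$ and $W_i$ covers $(\xi,x)$. For all other $i$,
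the distance from $\lambda x$ to $E_i+C_i$ tends to infinity as
$\lambda\to\infty$. So does the distance from $\lambda x$ to the complement of
$v+K$.

Let $m$ be a common multiple of the $\delta_i$. For large $\lambda$, the cube
$\lambda x+[0,m)^d$ lies in $v+K$ and meets only those sets
in~\eqref{eq:support} that belong to covering matrices. Such a set is
contained in at most $\ell$ cosets of $W_i\Z^d$. Since
$m\Z^d\subseteq W_i\Z^d$, it contains at most a fraction
$\min\{1,\ell/\delta_i\}$ of the $m^d$ lattice points of the cube. This
gives~\eqref{eq:cover}.
\end{proof}

For $t\in H$, we choose a random pair
\[
  x=G_t^{-1}\alpha,\qquad \xi=G_t^\top\beta,
\]
where $\alpha$ and $\beta$ are independent and uniformly distributed in
$(0,1)^d$. Then $Ax>0$, and $\xi$ is a positive combination of the $a_i$.
Hence~\eqref{eq:cover} holds almost surely. Let $\pi_W(t)$ be the probability
that $W$ covers this pair. The next lemma says that a single matrix can serve
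only a bounded part of $H_r$, however large its entries are.

\begin{lemma}[The share of one matrix]\label{lem:share}
Let $W$ be an integer matrix with $\delta=|\det W|\ge1$, and let $r\ge1$. Then
\[
  \int_{H_r}\pi_W(t)\,dt\le C_d\,(r+\ln\delta)^{d-1}.
\]
\end{lemma}

\begin{proof}
Let $\mu(t)$ be the largest absolute value of an entry of $G_tW$. We first show
that $\pi_W(t)$ is small when $\mu(t)$ is large. Fix $t\in H_r$, and choose $j$
with $\|G_tw_j\|_\infty=\mu(t)$. Put $y=G_tw_j$ and $y^*=G_t^{-\top}w_j^*$.
Since $\delta w_j^*$ is a nonzero integer vector, we have
$\|y^*\|_\infty\ge e^{-r}/\delta$. The $d$ products in the definition of
covering add up to $\ip\xi x=\ip\beta\alpha<d$. If $W$ covers $(\xi,x)$, they
are all positive, and so each is less than $d$. In that case
\[
  \frac{|\ip\beta y|}{\|y\|_\infty}\cdot
  \frac{|\ip{y^*}\alpha|}{\|y^*\|_\infty}\le\frac{d\delta e^r}{\mu(t)} .
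\]
Each factor on the left is at most $\rho$ with probability at most $2\rho$. To
see this, fix all coordinates of $\beta$ (or $\alpha$) except the one that is
multiplied by the largest entry of $y$ (or $y^*$). Taking for $\rho$ the square
root of the right-hand side, we get $\pi_W(t)\le4\sqrt{d\delta e^r/\mu(t)}$.
With $s_0=r+\ln(16d\delta)$, it follows that
\begin{equation}\label{eq:tail}
  \pi_W(t)\le\min\bigl\{1,e^{-(\ln\mu(t)-s_0)/2}\bigr\}
  =\int_0^\infty e^{-h}\,\mathbf 1_{\{\ln\mu(t)\le s_0+2h\}}\,dh .
\end{equation}

Next we bound the volume of the set where $\mu$ is small. Let $e^{\tau_i}$ be
the largest absolute value of an entry in row $i$ of $AW$. Then
$\ln\mu(t)=\max_i(\tau_i-t_i)$, and Hadamard's inequality gives
$\Delta\le|\det AW|\le d^{d/2}e^{\tau_1+\dots+\tau_d}$. For $s\ge0$, the set of
$t\in H$ with $\ln\mu(t)\le s$ is given by $t_i\ge\tau_i-s$ for all $i$. If it
is nonempty, it is a simplex of volume
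\[
  \frac{(\ln\Delta-\sum_i\tau_i+ds)^{d-1}}{(d-1)!}
  \le\frac{d^{d-1}}{(d-1)!}\bigl(s+\tfrac12\ln d\bigr)^{d-1}.
\]
Integrating~\eqref{eq:tail} over $H_r$, we obtain
\[
  \int_{H_r}\pi_W(t)\,dt\le\frac{d^{d-1}}{(d-1)!}
  \int_0^\infty e^{-h}\bigl(s_0+2h+\tfrac12\ln d\bigr)^{d-1}dh ,
\]
and the right-hand side is at most $C_d(r+\ln\delta)^{d-1}$.
\end{proof}

\begin{corollary}\label{cor:lower}
For all $v\in\Q^d$, $\ell\ge1$ and $r\ge1$,
\[
  \vol(H_r)\le C_d\,(r+\ln\ell)^{d-1}\opt_\ell(v+K).
\]
\end{corollary}

\begin{proof}
Take a shortest $\ell$-formula. Take the expectation of~\eqref{eq:cover},
integrate over $H_r$, and apply Lemma~\ref{lem:share}. This gives
\[
  \vol(H_r)\le C_d\sum_{i\in I_0}\min\{1,\ell/\delta_i\}\,(r+\ln\delta_i)^{d-1}.
\]
If $\delta_i\le\ell$, the summand is at most $(r+\ln\ell)^{d-1}$. If
$\delta_i=\ell e^h$ with $h>0$, it is at most
$e^{-h}(1+h)^{d-1}(r+\ln\ell)^{d-1}\le C_d(r+\ln\ell)^{d-1}$.
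\end{proof}

\begin{theorem}\label{th:instance}
For every full-dimensional rational simplicial cone $v+K$ and every
$\ell\ge1$, Algorithm~\ref{algo} returns at most $C_d\cdot\opt_\ell(v+K)$
cones.
\end{theorem}

\begin{proof}
Let $r=\ln(d\theta^2)$. By Theorem~\ref{th:algo}, Lemma~\ref{lem:active} and
Corollary~\ref{cor:lower}, the number of cones is at most
\[
  C_d\Bigl(\frac{r+\ln\ell}{\ln\theta}\Bigr)^{d-1}\opt_\ell(v+K).
\]
By~\eqref{eq:theta} and $\theta\ge2$, the fraction is bounded in terms of $d$.
\end{proof}

We now show that the bound~\eqref{eq:new} is attained, and is in fact typical.
For a prime $p$ and $u\in\{1,\dots,p-1\}^{d-1}$, let $K_u$ be the cone
generated by $e_1,\dots,e_{d-1}$ and $(u_1,\dots,u_{d-1},p)$. It has index $p$.

\begin{theorem}\label{th:worst}
\begin{enumerate}[\rm(i)]
\item Let $p$ be a prime and $0<\eta<1$. For all but a fraction at most $\eta$
  of the vectors $u$, we have, for all $v$ and $\ell$,
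  \[
    \opt_\ell(v+K_u)\ge c_d\Bigl(\frac{\ln p}{\ln(2\ell/\eta)}\Bigr)^{d-1}.
  \]
\item For all integers $D,\ell\ge1$, the maximum of $\opt_\ell(K)$ over the
  simplicial cones $K\subset\R^d$ of index at most $D$ lies between $c_d$ and
  $C_d$ times $(1+\ln D/\ln2\ell)^{d-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (i).} Write $AB=\diag(\kappa_1,\dots,\kappa_d)$ and substitute
$s_i=\ln\kappa_i-t_i$. This preserves the measure and maps $H$ onto the
hyperplane $\sum_is_i=\ln p$. We have $G_t^{-\top}=\diag(e^{-s_i})B^\top$ and
\[
  B^\top\Z^d=\Lambda_u:=\{y\in\Z^d:
  y_d\equiv u_1y_1+\dots+u_{d-1}y_{d-1}\pmod p\}.
\]
So $t\notin H_r$ exactly when the box $|y_i|<e^{s_i-r}$ contains a nonzero
point of $\Lambda_u$. In this case call $s$ \emph{bad} for $u$.

Fix $s$ in the simplex $s\ge0$, $\sum_is_i=\ln p$. If the box contains a
nonzero integer point, then $s_j>r$ for some $j$, and the number of its integer
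points is at most
\[
  3e^{s_j-r}\prod_{i\ne j}3e^{s_i}=3^de^{-r}p .
\]
A nonzero integer point of the box is nonzero modulo $p$. Hence it belongs to
$\Lambda_u$ for at most a fraction $1/(p-1)\le2/p$ of the vectors $u$. Thus $s$
is bad for at most a fraction $2\cdot3^de^{-r}$ of them.

Take $r=\ln(4\cdot3^d/\eta)$. By Markov's inequality, for all but a fraction at
most $\eta$ of the $u$, the bad points fill at most half of the simplex. For
these $u$ we have $\vol(H_r)\ge(\ln p)^{d-1}/(2(d-1)!)$, and
Corollary~\ref{cor:lower} gives the claim.

\emph{Part (ii).} The upper bound is in Theorem~\ref{th:algo}. For $D\ge2$,
Bertrand's postulate gives a prime with $\sqrt D\le p\le D$. The lower bound
follows from (i) with $\eta=\frac12$, together with $\opt_\ell\ge1$.
\end{proof}

\section{Extension of the lower bound to arbitrary algorithms}
\label{sec:hard}

In this section we consider the \emph{knapsack simplices}
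$\{y\in\R^d_+:\ip cy\le b\}$, where $b$ and the entries of $c$ are positive
integers written in binary. We reduce from \emph{$\#k$-SUM}: given $k\ge2$
nonempty lists $S_1,\dots,S_k$ of integers, find the number of ways to choose
one entry from each list so that the sum is zero.

We can afford only a constant number of variables for each list. A list will
therefore be stored in the continued fraction of a single rational number, and
read off by counting lattice points in a triangle. Let $\{x\}$ denote the
fractional part of $x$. For coprime integers $p\ge0$, $q\ge1$ and for
$0\le\omega<1$, put
\[
  \psi(x)=\{x\}^2-\{x\}\in[-\tfrac14,0],\qquad
  T(p,q;\omega)=\sum_{1\le y\le q\omega}\Bigl(\Bigl\{\frac{py}q\Bigr\}
  -\frac12\Bigr).
\]
Expansions of such sums along a continued fraction are classical
\citep{ostrowski}. We prove the version that we need.

\begin{lemma}\label{lem:euclid}
Let $r_{m+1}=0$, $r_m=1$ and $r_{i-1}=\lambda_ir_i+r_{i+1}$ for
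$i=m,\dots,1$, where the $\lambda_i$ are positive integers. Then
\[
  \Bigl|2T(r_1,r_0;\omega)-\sum_{i=1}^m(-1)^{i-1}\lambda_i\psi(r_i\omega)\Bigr|
  \le m .
\]
\end{lemma}

\begin{proof}
Fix $i$, and let $p=r_i$ and $q=r_{i-1}$. These numbers are coprime, and
$1\le p\le q$. Let $h=\lfloor q\omega\rfloor$ and $h'=\lfloor p\omega\rfloor$.
Since $h<q$, no lattice point $(y,z)$ of $[1,h]\times[1,h']$ lies on the line
$qz=py$. Counting the points on either side gives
\[
  \sum_{y=1}^h\lfloor py/q\rfloor+\sum_{z=1}^{h'}\lfloor qz/p\rfloor=hh'.
\]
Put $\alpha=\{q\omega\}$, $\beta=\{p\omega\}$ and $E=ph-qh'=q\beta-p\alpha$.
Then
\begin{align*}
  T(p,q;\omega)+T(q,p;\omega)
  &=\frac{ph(h+1)}{2q}+\frac{qh'(h'+1)}{2p}-hh'-\frac{h+h'}2\\
  &=\frac{E^2+(p-q)E}{2pq}\\
  &=\frac q{2p}\psi(p\omega)+\frac p{2q}\psi(q\omega)
    +\frac{\alpha+\beta}2-\alpha\beta .
\end{align*}
Here $0\le q/p-\lambda_i\le1$, $p/q\le1$ and
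$0\le(\alpha+\beta)/2-\alpha\beta\le\frac12$. Moreover
$T(q,p;\omega)=T(r_{i+1},r_i;\omega)$. Therefore
\[
  \bigl|2T(r_i,r_{i-1};\omega)+2T(r_{i+1},r_i;\omega)
  -\lambda_i\psi(r_i\omega)\bigr|\le1 .
\]
Take the alternating sum over $i$ and use $T(0,1;\omega)=0$.
\end{proof}

\begin{lemma}[Storing a list]\label{lem:store}
Let $M,U\ge2$ be integers, and let $s_1,\dots,s_n$ be integers coprime to $M$.
In polynomial time one can compute positive integers $p,q,Q$ with
$\gcd(p,q)=1$ and $M\mid q$ such that
\[
  \Bigl|\frac2Q\,T\Bigl(p,q;\frac xM\Bigr)
  -\sum_{i=1}^n\psi\Bigl(\frac{s_ix}M\Bigr)\Bigr|\le\frac1U
  \qquad\text{for }x=0,\dots,M-1 .
\]
\end{lemma}

\begin{proof}
Let $Q=2nMU$ and $m=2n$. We construct a sequence as in Lemma~\ref{lem:euclid}
with the residues
\[
  r_0\equiv0,\qquad r_{2i-1}\equiv s_i,\qquad r_{2i}\equiv1\pmod M
  \qquad(i=1,\dots,n).
\]
Start from $r_{m+1}=0$ and $r_m=1$. For $i=m,\dots,1$, the number $r_i$ is
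invertible modulo $M$. So among any $M$ consecutive integers there is a
$\lambda_i$ that gives $r_{i-1}$ its prescribed residue. Choose $\lambda_i$ in
$(Q,Q+M]$ for odd $i$, and in $(0,M]$ for even $i$. Let $p=r_1$ and $q=r_0$;
both are at most $(Q+M+1)^{2n}$. The value $\psi(r_ix/M)$ depends only on $r_i$
modulo $M$. Hence Lemma~\ref{lem:euclid} gives
\[
  \Bigl|2T(p,q;x/M)-Q\sum_{i=1}^n\psi(s_ix/M)\Bigr|
  \le m+\frac{mM}4\le2nM=\frac QU .\qedhere
\]
\end{proof}

\begin{lemma}[The reduction]\label{lem:reduction}
An instance of $\#k$-SUM of encoding length $L_0$ can be solved in time
$2^{O(k)}L_0^{O(1)}$ with an oracle that counts lattice points in knapsack
simplices of dimension at most $3k+2$ and encoding length $L_0^{O(1)}$. The
implied constants are absolute.
\end{lemma}

\begin{proof}
Let $Z$ be the number of zero sums, let $n$ be the largest length of a list,
and let the integer $s_{\max}\ge1$ bound the absolute values of the entries.

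\emph{Step 1: $Z$ as a correlation.} Put $U=8k(20n)^k$ and $R=kUs_{\max}+1$.
Form new lists $S_j'$ by adding $R^j$ to the entries of $S_j$ for $j<k$, and
subtracting $R+\dots+R^{k-1}$ from the entries of $S_k$. The new entries are
nonzero. Let $M=1+kU\prod|s'|$, where the product runs over all new entries.
Then $M$ is coprime to each of them and has encoding length $L_0^{O(1)}$.

Choose entries $s_j$ of $S_j$, with corresponding entries $s_j'$ of $S_j'$, and
integers $m_j$ with $0<|m_j|\le U$. The number
\[
  \sum_{j=1}^km_js_j'=\sum_{j=1}^km_js_j+\sum_{j=1}^{k-1}(m_j-m_k)R^j
\]
has absolute value less than $M$. On the right, the coefficients of
$R^0,\dots,R^{k-1}$ have absolute value less than $R$. Consequently
\begin{equation}\label{eq:detect}
  \sum_jm_js_j'\equiv0\pmod M\quad\Longleftrightarrow\quad
  m_1=\dots=m_k\ \text{ and }\ \sum_js_j=0 .
\end{equation}

We use the absolutely convergent Fourier series
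\[
  \psi(x)+\frac16=\sum_{m\ne0}\frac{e^{2\pi\mathrm imx}}{2\pi^2m^2},
\]
whose coefficients add up to $\frac16$. Define
\[
  F_j(x)=\sum_{s'\in S_j'}\Bigl(\psi\Bigl(\frac{s'x}M\Bigr)+\frac16\Bigr),
  \qquad
  \kappa=\sum_{m\ne0}(2\pi^2m^2)^{-k}\ge20^{-k}.
\]
By Euler's formula for $\zeta(2k)$, the number $\kappa$ is the rational number
$2^k|\mathrm B_{2k}|/(2k)!$, where $\mathrm B_{2k}$ is a Bernoulli number.
Orthogonality of characters gives
\[
  \frac1M\sum_{x=0}^{M-1}\prod_{j=1}^kF_j(x)
  =\sum_{s_1',\dots,s_k'}\ \sum_{\substack{m_1,\dots,m_k\ne0\\
  \sum m_js_j'\equiv0\ (M)}}\ \prod_{j=1}^k\frac1{2\pi^2m_j^2}.
\]
For a choice with $\sum_js_j=0$, the terms with $m_1=\dots=m_k$ contribute
exactly $\kappa$. By~\eqref{eq:detect}, every remaining term has some
$|m_j|>U$. Such terms contribute at most $k/U$ for each of the at most $n^k$
choices. So the left-hand side differs from $\kappa Z$ by at most
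$kn^k/U\le\kappa/8$.

Apply Lemma~\ref{lem:store} to each $S_j'$ to obtain $p_j,q_j,Q_j$, and put
\[
  \tilde F_j(x)=\frac2{Q_j}T\Bigl(p_j,q_j;\frac xM\Bigr)+\frac{|S_j|}6 .
\]
Then $|\tilde F_j-F_j|\le1/U$, and both functions are bounded by $n$ in
absolute value. The two products thus differ by at most
$kn^{k-1}/U\le\kappa/8$. Hence $Z$ is the integer nearest to
\begin{equation}\label{eq:Z}
  \frac1{\kappa M}\sum_{x=0}^{M-1}\prod_{j=1}^k\tilde F_j(x).
\end{equation}

\emph{Step 2: the correlation as a count.} Let $\gamma_j=p_jq_j/M\in\Z$, and
let $N_j(x)$ be the number of solutions of $p_jy+q_jz+w=\gamma_jx$ in
$\Z^3_+$. With $h=q_jx/M\in\Z$ we have
$N_j(x)=\sum_{y=0}^h(\lfloor p_jy/q_j\rfloor+1)$, so
\[
  T\Bigl(p_j,q_j;\frac xM\Bigr)=\frac{p_jh(h+1)}{2q_j}+\frac h2+1-N_j(x).
\]
Thus $\tilde F_j$ is an explicit quadratic polynomial in $x$ minus
$(2/Q_j)N_j$. Multiply out the product in~\eqref{eq:Z}, and express the
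polynomial factors in the basis $\binom{x+e}e$, $e\ge0$. In time
$2^{O(k)}L_0^{O(1)}$, this writes~\eqref{eq:Z} as a rational linear combination
of the numbers
\[
  \sum_{x=0}^{M-1}\binom{x+e}e\prod_{j\in J}N_j(x),\qquad
  J\subseteq\{1,\dots,k\},\quad 0\le e\le2(k-|J|).
\]
Substituting $x'=M-1-x$, we see that such a number counts the nonnegative
integer solutions of
\begin{equation}\label{eq:system}
\begin{aligned}
  x'+u_0+\dots+u_e&=M-1,\\
  \gamma_jx'+p_jy_j+q_jz_j+w_j&=\gamma_j(M-1)\qquad(j\in J).
\end{aligned}
\end{equation}
This system has nonnegative coefficients and $e+2+3|J|\le3k+2$ variables.

\emph{Step 3: aggregation.} We merge the equations in the classical way
\citep[cf.][]{bradley}. Write~\eqref{eq:system} as $E_i(y)=f_i$ for
$i=1,\dots,m$, where $y$ is now the vector of all variables. Let
$G=1+\sum_if_i$, and consider
\begin{equation}\label{eq:knap}
  \sum_{i=1}^mG^{i-1}E_i(y)+G^m\sum_{i=1}^mE_i(y)
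  =\sum_{i=1}^mG^{i-1}f_i+G^m\sum_{i=1}^mf_i .
\end{equation}
The right-hand side is less than $G^{m+1}$. So a nonnegative integer solution
of~\eqref{eq:knap} has $\sum_iE_i(y)<G$. Both sides are then expansions in base
$G$, and their digits agree. Hence \eqref{eq:system} and~\eqref{eq:knap} have
the same nonnegative integer solutions.

Equation~\eqref{eq:knap} has the form $\ip cy=b$, with positive coefficients,
$b\ge2$, and encoding length $L_0^{O(1)}$. Its number of solutions is the
difference of the counts for the knapsack simplices with right-hand sides $b$
and $b-1$.
\end{proof}

The Exponential Time Hypothesis (ETH) asserts that, for some $\gamma_0>0$,
3-SAT with $n$ variables cannot be solved in time $O(2^{\gamma_0n})$. By the
sparsification lemma of \citet{ipz}, the same then holds, with a different
constant, when $n$ is the number of variables plus the number of clauses. The
hardness of $k$-SUM is well known \citep[cf.][]{df,pw}; we include the short
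arguments in the form needed here.

\begin{theorem}\label{th:hard}
Consider the problem of counting the lattice points in a knapsack simplex of
dimension $d$ and encoding length $L$.
\begin{enumerate}[\rm(i)]
\item With parameter $d$, the problem is $\#W[1]$-hard under fixed-parameter
  Turing reductions.
\item If ETH holds, there is a constant $c>0$ such that, for every sufficiently
  large fixed $d$, the problem cannot be solved in time $O(L^{cd})$. In
  particular, it cannot be solved in time $f(d)L^{o(d)}$ for any function $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (i).} Counting the cliques of size $h$ in a graph is $\#W[1]$-hard
with parameter $h$ \citep{fg}. We may assume that $h\ge2$, that the vertices are
$1,\dots,n$, and that there is an edge. We use vectors whose coordinates are
indexed by the ordered pairs $(i,j)$ of distinct elements of $\{1,\dots,h\}$;
unspecified entries are zero. For each $i$, make a list that has, for every
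vertex $a$, the vector with entry $a$ in all positions $(i,j)$. For each $i<j$,
make a list that has, for every ordered edge $(a,a')$, the vector with $-a$ in
position $(i,j)$ and $-a'$ in position $(j,i)$. Zero sums correspond
bijectively to ordered cliques.

The coordinates of any sum of one vector from each list are less than $n$ in
absolute value. So we may replace the vectors by integers, using distinct
powers of $n$ as weights for the coordinates. The result is an instance of
$\#k$-SUM with $k=h+\binom h2$, whose answer is $h!$ times the number of
cliques. Now apply Lemma~\ref{lem:reduction}.

\emph{Part (ii).} The textbook reduction from 3-SAT to Subset Sum creates two
numbers for each variable and two for each clause. So ETH gives a $\gamma>0$
such that Subset Sum with $m$ numbers cannot be solved in time
$O^*(2^{\gamma m})$. Here $O^*$ suppresses polynomial factors in the input
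size.

Fix $d\ge10$, and let $k=\lfloor(d-2)/3\rfloor\ge d/5$. Split the $m$ numbers
into $k$ groups of at most $\lceil m/k\rceil$ elements. List the subset sums of
each group, and subtract the target from the entries of the last list. This is
an instance of $\#k$-SUM of size $O^*(2^{m/k})$, which has a zero sum exactly
when the Subset Sum instance is solvable.

By Lemma~\ref{lem:reduction}, it is solved in time $O^*(2^{Cm/k})$ with oracle
queries of size $O^*(2^{Cm/k})$, where $C$ is absolute. The dimension of a query
can be raised to exactly $d$ by adding variables with coefficient $b+1$. An
algorithm with running time $O(L^{cd})$ in dimension $d$ would therefore solve
Subset Sum in time $O^*(2^{(C/k+5Cc)m})$. For $c=\gamma/(10C)$ and
$k\ge2C/\gamma$, this is a contradiction.
\end{proof}

\section*{Conclusions and future work}

For every simplicial cone and every maximum index, Algorithm~\ref{algo} finds a
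formula of minimum length up to a factor depending on the dimension. In the
worst case the exponent of $\log D$ is exactly $d-1$. For counting lattice
points in simplices, Theorems~\ref{th:count} and~\ref{th:hard} determine the
exponent of the running time up to a constant factor, assuming ETH.

Some questions remain. The unconditional lower bounds concern a single
simplicial cone and denominators with at most $d$ binomials. We do not know
whether a larger fixed number of binomials can help, nor whether there is an
analogue of Theorem~\ref{th:instance} for non-simplicial cones or for
polytopes. We have made no attempt to optimize the constants $C_d$. Finally, the
algorithm has not been implemented. A practical version should avoid visiting
the inactive cells, and experiments are needed to find the range of indices in
which it overtakes the recursive method.

\end{document}
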